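\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varphi}
\newcommand{\cv}{\mathring\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Maximum and limit shape of the membrane model above a hard wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The membrane model is the Gaussian interface whose energy is the squared norm of its discrete Laplacian. We study it in a box of side $N$ with zero boundary conditions, conditioned to be non-negative in the whole box. Buchholz, Deuschel, Kurt and Schweiger conjectured that in dimensions two and three this conditioning leaves the order of the maximum unchanged. We disprove the conjecture in both dimensions and find the scaling limit of the conditioned field in every dimension $d\ge2$. For $d\ge3$ the field divided by $N$ converges to a deterministic shape which meets the wall at a strictly positive angle. For $d=2$ the field divided by $N$ is asymptotically $\sqrt{(\log\log N)/(2\pi)}$ times a positive biharmonic function, plus a continuum membrane field. This also gives the limit law of the recentred maximum. On a regular tree of depth $n$ the wall raises the maximum from order $\sqrt n$ to order $n$, and we again determine the limit law.
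\end{abstract}
\maketitle

\section{Introduction}
This article concerns the membrane model (MM) in the presence of a hard wall. Let $\Gamma$ be an infinite connected graph of bounded degree, let $\Delta f(x):=\sum_{y\sim x}(f(y)-f(x))$, and let $\Lambda\subset\Gamma$ be finite. The MM with zero boundary conditions outside $\Lambda$ is the centred Gaussian field with law
\begin{equation}
\prob_\Lambda(\mathrm d\vr):=\frac1{Z_\Lambda}\exp\Big(-\frac12\sum_{x\in\Gamma}(\Delta\vr_x)^2\Big)\prod_{x\in\Lambda}\mathrm d\vr_x\prod_{x\notin\Lambda}\delta_0(\mathrm d\vr_x).
\end{equation}
The wall is modelled by the conditioned measure
\[
\prob^+_\Lambda:=\prob_\Lambda(\,\cdot\mid\vr_x\ge0\text{ for all }x\in\Lambda),
\]
and the problem of entropic repulsion is to determine how far the wall pushes the interface.

Without a wall, the maximum in a box of side $N$ in $\Z^d$ is well understood. It has order $N$ in $d=2$ and $\sqrt N$ in $d=3$ \cite{CDH,MS}, order $\log N$ in $d=4$ \cite{Kurt09,Sch}, and order $\sqrt{\log N}$ in $d\ge5$ \cite{CCH}. Cipriani, Dan, Hazra and Ray \cite{CDHR} treated regular trees, where the maximum over the ball of radius $n$ has order $\sqrt n$.

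The known results on repulsion concern walls which stay away from the boundary. The field is then lifted to height of order $\sqrt{\log N}$ in $d\ge5$ \cite{Sak,Kurt07} and $\log N$ in $d=4$ \cite{Kurt09}. In $d=2,3$, Buchholz, Deuschel, Kurt and Schweiger \cite{BDKS} showed that such a wall changes the expected maximum by at most a bounded factor. They also proved that positivity on the whole box has probability $\exp(-\Theta(N^{d-1}))$. They conjectured \cite[Section 1.2]{BDKS} that even under this conditioning the expected maximum remains $O(N^{(4-d)/2})$.

For the discrete Gaussian free field a wall produces only logarithmic heights \cite{Deu,BDG}. The proofs lean on the FKG inequality and the maximum principle, and neither is available for the MM. It was stressed in \cite{CDHR} that the boundary has an unusually strong influence on the covariance of the MM. We find that above a wall the boundary governs the whole field. The sites next to the boundary are repelled by the wall and give the membrane a positive slope, which the bending energy then carries across the domain. The next section makes this precise and discusses the method and the questions left open.

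\section{Main results}
\subsection{The model and its limit shape}
Let $d\ge2$, $D:=(0,1)^d$ and $\Lambda_N:=\{1,\dots,N-1\}^d$. We write $\prob_N^+$ for $\prob^+_{\Lambda_N}$ and $M_N:=\max_{\Lambda_N}\vr$. Let $\vr^N\in C(\overline D)$ be the multilinear interpolation of $x/N\mapsto\vr_x/N$.

To describe the limit we need a smooth substitute for the distance to $\partial D$. Fix a smooth non-decreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. For a face $F$ of $D$ let $r_F$ be the affine function, $x_i$ or $1-x_i$, which vanishes on $F$. Put
\[
\rho:=\Big(\sum_{\{F,F'\}}\frac1{r_F^2+r_{F'}^2}\Big)^{-1/2}\ \text{ on }\R^d,\qquad
\delta:=\rho+\sum_F\vartheta\Big(\frac{\rho}{2r_F}\Big)(r_F-\rho)\ \text{ on }D,
\]
where the first sum is over pairs of distinct faces, and set $\delta:=0$ outside $D$. Both functions are Lipschitz. On $D$, the function $\rho$ is comparable to the distance to the faces of codimension two. Since $\rho^2\le r_F^2+r_{F'}^2$, at most one term of the second sum is non-zero. Consequently, on $D$,
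\begin{equation}\label{eq:geom}
\delta\asymp\dist(\cdot,\partial D),\qquad \delta=r_F\ \text{ where }\rho\ge4r_F,\qquad|\nabla^j\rho|+|\nabla^j\delta|\le C_j\rho^{1-j}\quad(j\ge0).
\end{equation}
The bound on $\nabla^j\rho$ holds on all of $\{\rho>0\}$.

\begin{lemma}\label{lem:shape}
Let $\beta=\beta(d)>0$ be small enough. There is exactly one function $u$ on $D$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rho^\beta(u-\delta)\in H^2_0(D)$;
\item $u\ge0$, and $\Delta^2u\ge0$ in the sense of distributions;
\item $\int_D\Delta u\,\Delta(\zeta u)=0$ for all $\zeta\in C_c^\infty(D)$.
\end{enumerate}
For $d=2$ the function $u$ is strictly positive and biharmonic in $D$.
\end{lemma}

Condition (i) says that $u$ vanishes on each face and has inward normal derivative $1$ there. In particular $u\not\equiv0$. The weight is needed because such data have infinite bending energy where two faces meet. Conditions (ii) and (iii) are those of the biharmonic obstacle problem \cite{CF}. Uniqueness is proved in Section~\ref{sec:energy}, and existence in Sections~\ref{sec:two} and~\ref{sec:high}.

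\subsection{Main results}
Let $\Psi$ be the continuum membrane field on the unit square \cite{CDH}. This is the continuous centred Gaussian field whose covariance $G_D$ is the Green's function of $\Delta^2$ in $H_0^2(D)$. Set
\[
a_N:=\sqrt{\frac{\log\log N}{2\pi}}.
\]

\begin{theorem}\label{thm:two}
Let $d=2$. Under $\prob_N^+$,
\[
\vr^N-a_Nu\longrightarrow\Psi\quad\text{in distribution in }C(\overline D).
\]
If $\mathcal M\subset D$ is the set of maximisers of $u$, then
\[
\frac{M_N}N-a_N\max u\longrightarrow\max_{\mathcal M}\Psi\quad\text{in distribution},
\]
and $\E_N^+[M_N]=Na_N\max u+O(N)$.
\end{theorem}

In higher dimensions the slope stays finite.

\begin{theorem}\label{thm:high}
Let $d\ge3$. There is $\theta_d\in(0,\infty)$ such that, under $\prob_N^+$,
\[
\vr^N\longrightarrow\theta_d\,u\quad\text{in probability in }L^2(D).
\]
For $d=3$ the convergence holds in $C(\overline D)$, and $M_N/N\to\theta_3\max u$ in $L^1$.
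\end{theorem}

Thus $N^{-(4-d)/2}\E_N^+[M_N]$ grows like $\sqrt{\log\log N}$ in $d=2$ and like $\sqrt N$ in $d=3$. The conjecture of \cite{BDKS} fails in both dimensions.

The same mechanism operates in the setting of \cite{CDHR}. Let $\T_m$ be the $m$-regular tree with root $o$, let $|x|$ be the distance to $o$, and let $V_n:=\{|x|\le n\}$. For $m\ge3$ the measures $\prob_{V_n}$ converge weakly to the law of a centred Gaussian field $\vr^\infty$ with constant finite variance \cite[Theorem 2]{CDHR}. (The Laplacian there is divided by $m$, which multiplies the field by $m$.)

\begin{theorem}\label{thm:tree}
Let $m\ge3$. There are $\theta>0$ and $c_0\in\R$, depending on $m$, such that $\E^+_{V_n}[\vr_x]=\theta(n-|x|)+O(1)$ uniformly in $n$ and $x\in V_n$, and such that under $\prob_{V_n}^+$
\[
\max_{x\in V_n}\vr_x-\theta n\longrightarrow c_0+\max_{x\in\T_m}\bigg[\vr^\infty_x-\theta\sum_{t=0}^{|x|-1}\Big(1-\frac2{m(m-1)^t}\Big)\bigg]\quad\text{in distribution}.
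\]
\end{theorem}

\subsection{Discussion}
\begin{itemize}[leftmargin=*]
\item The results have a simple heuristic explanation. Near a flat face the mean height is a function $h(n)$ of the distance to the face. The wall only pushes upwards, so $h''''\ge0$, and $h''$ vanishes at infinity. Hence $h$ is convex, which excludes the profile $n^{1/2}$ proposed in \cite{BDKS} for $d=3$. For $d\ge3$ a linear profile soon outgrows the fluctuations, and the slope converges. For $d=2$ the variance is about $n^2/(4\pi)$, so every dyadic scale raises the slope $A$ by roughly $\e^{-2\pi A^2}$. After $\log N$ scales, $2\pi A^2\approx\log\log N$.

\item The main difficulty is that the boundary layer carries energy of order $N^{d-1}$, whereas a shape of height $N$ has energy of order $N^{d-2}$. We cancel the boundary layer by comparing the field with a membrane on a cylinder. The comparison runs two Langevin dynamics with the same noise, as Funaki and Spohn \cite{FS} did for gradient models. It needs only the convexity of the constraint, and no ordering of the two fields.

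\item The other borrowed ideas are the log-concavity inequalities of Pr\'ekopa \cite{Pre} and Brascamp and Lieb \cite{BL}, and Miranda's subharmonic function \cite{Mir}, from which we deduce that $u>0$ in the square. The positivity in Lemma~\ref{lem:rw} is a lattice counterpart of Boggio's classical result \cite{Bog}.

\item For the free field on a tree, Fels, Hartung and Louidor \cite{FHL} studied a wall placed on the leaves. In Theorem~\ref{thm:tree} the field is instead clamped beyond the leaves, and the maximum sits at bounded distance from the root.

\item Some questions remain. For $d\ge3$ we do not know whether $u$ is strictly positive, and we do not identify the fluctuations around $\theta_du$. For $d\ge4$, Theorem~\ref{thm:high} bounds $M_N/N$ only from below. For $d=2$ we expect $\mathcal M$ to consist of the centre alone, which would make the limit of the maximum Gaussian, but we have not proved this.
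\end{itemize}

\subsection*{Structure of the article}
Section~\ref{sec:pressure} collects estimates on the force exerted by the wall and constructs the boundary layer. Section~\ref{sec:energy} proves the central energy estimate. Theorems~\ref{thm:two}, \ref{thm:high} and~\ref{thm:tree} are proved in Sections~\ref{sec:two}, \ref{sec:high} and~\ref{sec:tree}. Section~\ref{sec:finer} contains the finer analysis of the planar boundary layer.

\subsection*{Notation}
Constants $c,C>0$ may change from line to line. They may depend on $d$, $m$, $\beta$ and fixed test functions, but not on the size of the system. On a graph, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $\ell^2$, and $|\nabla f|^2(x):=\sum_{y\sim x}(f(y)-f(x))^2$. Functions on $\Lambda$ are extended by zero. We write $t_\pm:=\max(\pm t,0)$.

\section{The pressure of the wall and a random walk representation}\label{sec:pressure}
\subsection{Estimates on general graphs}
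Let $G_\Lambda$ be the covariance of $\prob_\Lambda$. It is the inverse of the restriction of $\Delta^2$ to $\Lambda$, so that
\begin{equation}\label{eq:var}
\la v,G_\Lambda v\ra=\sup\big\{\la v,f\ra^2:\ \supp f\subset\Lambda,\ \|\Delta f\|\le1\big\}.
\end{equation}
We define the mean, the centred field and the \emph{pressure} by
\[
\mu:=\E^+_\Lambda[\vr],\qquad\cv:=\vr-\mu,\qquad p:=\one_\Lambda\,\Delta^2\mu .
\]

\begin{lemma}\label{lem:pressure}
We have $p\ge0$. Moreover, for $v,f:\Lambda\to\R$ the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E_\Lambda^+[\e^{\la v,\cv\ra}]\le\e^{\la v,G_\Lambda v\ra/2}$.
\item If $f\ge0$, then $\la f,p\ra\le-\log\prob_\Lambda^+(\vr\ge f)$.
\item If $f\ge0$ and $f(x)>0$, then
$\displaystyle\la f,p\ra\ge\frac{\|\Delta f\|}{\sqrt{2\pi}}\exp\Big(-\frac{\mu(x)^2\|\Delta f\|^2}{2f(x)^2}\Big)$.
\item $\big|\E_\Lambda^+[\e^{\mathrm i\la\Delta f,\Delta\cv\ra}]-\e^{-\|\Delta f\|^2/2}\big|\le2\la|f|,p\ra$.
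\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde p(x)$ be the density of $\vr_x$ at $0$ under $\prob^+_\Lambda$. If $\Xi$ is smooth and bounded with bounded gradient, integration by parts in $\vr_x$ gives
\begin{equation}\label{eq:ibp}
\E_\Lambda^+[\Xi\,\Delta^2\vr(x)]=\E_\Lambda^+[\partial_x\Xi]+\tilde p(x)\,\E_\Lambda^+[\Xi\mid\vr_x=0].
\end{equation}
The choice $\Xi=1$ shows that $p=\tilde p\ge0$.

The function $Z(f):=\prob_\Lambda(\vr\ge f)$ is log-concave \cite{Pre}, and $\nabla\log Z(0)=-p$. Hence $Z(f)/Z(0)\le\e^{-\la f,p\ra}$ for every $f$, which gives (b). It also gives (a), because
\[
\E^+_\Lambda[\e^{\la v,\vr\ra}]=\e^{\la v,G_\Lambda v\ra/2}\,Z(-G_\Lambda v)/Z(0)\qquad\text{and}\qquad G_\Lambda p=\mu .
\]

For (c) we normalise $\|\Delta f\|=1$. Under $\prob_\Lambda$ the variable $X:=\la\Delta f,\Delta\vr\ra$ is standard normal and independent of $\psi:=\vr-Xf$. Since $f\ge0$, under $\prob^+_\Lambda$ and given $\psi$ it is a standard normal conditioned to exceed a threshold, and the threshold is at least $-\psi_x/f(x)$. Let $\nu(\alpha)$ be the mean of a standard normal conditioned to exceed $\alpha$. This function is increasing and convex \cite{Sam}, and $\nu(\alpha)\ge(2\pi)^{-1/2}\e^{-\alpha^2/2}$. We have $\E^+_\Lambda[X]=\la f,p\ra\ge0$, so $\E_\Lambda^+[\psi_x]\le\mu(x)$. Jensen's inequality now yields $\la f,p\ra\ge\nu(-\mu(x)/f(x))$.

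For (d) let $X:=\la\Delta f,\Delta\vr\ra$ and $\phi(t):=\E_\Lambda^+[\e^{\mathrm itX}]$. Take $\Xi=\e^{\mathrm itX}$ in \eqref{eq:ibp} and sum against $f$. This gives $|\phi'(t)+t\|\Delta f\|^2\phi(t)|\le\la|f|,p\ra$, whence $|\phi(1)-\e^{-\|\Delta f\|^2/2}|\le\la|f|,p\ra$. Centring $X$ costs at most $|\la f,p\ra|$.
\end{proof}

We mostly use (b) with $f=(\mu-g)_+\one_Q$, where $Q\subset\Lambda$ and $g>0$. It then gives
\begin{equation}\label{eq:comp}
\sum_{x\in Q}(\mu-g)_+(x)\,p(x)\le-\log\prob^+_\Lambda(\cv\ge-g\text{ on }Q).
\end{equation}
For a single site, (a) turns this into
\begin{equation}\label{eq:site}
(\mu(x)-g)_+\,p(x)\le-\log\big(1-\e^{-g^2/(2G_\Lambda(x,x))}\big).
\end{equation}

The next lemma is our replacement for a comparison principle.

\begin{lemma}\label{lem:coupling}
Let $\Lambda\subset\Gamma$ and $\Lambda'\subset\Gamma'$ be finite, with conditioned means $\mu$ and $\mu'$. Let $\zeta\ge0$ be finitely supported, and suppose that the two graphs are identified on the $2$-neighbourhood $U$ of $\supp\zeta$. Assume that each point of $\supp\zeta$ lies in both $\Lambda$ and $\Lambda'$ or in neither. Let $W\ge0$ be such that
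\[
\la\zeta v,\Delta^2v\ra\ge-\sum_{x\in U}W(x)v(x)^2
\]
for all $v:U\to\R$ vanishing outside $\Lambda\cup\Lambda'$. Then $w:=\mu-\mu'$ satisfies
\[
\la\zeta w,\Delta^2w\ra\le2\sum_{x\in U}W(x)\big(G_\Lambda(x,x)+G_{\Lambda'}(x,x)\big).
\]
\end{lemma}

\begin{proof}
Replace the wall by the weight $\exp(-\sum_x(\vr_x)_-^2/(2\eps))$. The resulting measure has a mean $\mu_\eps$ which tends to $\mu$ as $\eps\to0$. Its variances are at most $G_\Lambda(x,x)$ by the Brascamp--Lieb inequality \cite{BL}. It is stationary for
\[
\mathrm d\vr_x=\big(-\Delta^2\vr(x)+\eps^{-1}(\vr_x)_-\big)\mathrm dt+\sqrt2\,\mathrm dB_x,\qquad x\in\Lambda .
\]
Run this equation and its analogue $\vr'$ on $\Lambda'$ from their stationary laws, using the same Brownian motions at common sites of $U$. Put $Y:=\vr-\vr'$ on $U$. The noise cancels on $\supp\zeta$, and $s\mapsto s_-$ is non-increasing. Therefore
\[
\frac12\frac{\mathrm d}{\mathrm dt}\la\zeta Y,Y\ra\le-\la\zeta Y,\Delta^2Y\ra .
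\]
It follows that $\int_0^T\E\la\zeta Y_t,\Delta^2Y_t\ra\,\mathrm dt$ is bounded above uniformly in $T$. On the other hand $\E[Y_t]=w_\eps:=\mu_\eps-\mu_\eps'$ for all $t$. Applying the hypothesis to $Y_t-w_\eps$ we find
\[
\E\la\zeta Y_t,\Delta^2Y_t\ra\ge\la\zeta w_\eps,\Delta^2w_\eps\ra-2\sum_{x\in U}W(x)\big(G_\Lambda(x,x)+G_{\Lambda'}(x,x)\big).
\]
The right side does not depend on $t$, so it is non-positive. Let $\eps\to0$.
\end{proof}

\subsection{A random walk representation in the half-space}
Let $\Gamma=\Z\times T$, where $T$ is $\Z^{d-1}$ or $(\Z/L\Z)^{d-1}$, and let $\mathbb H:=\{x_1\ge1\}$. Denote by $P_j(y)$ the probability that simple random walk started at $(j,0)$ first meets $\{x_1=0\}$ at $(0,y)$. For $r\ge1$ define
\[
\mathcal G_r(n,y):=\sum_{0\le t<\min(r,n)}(r-t)(n-t)\,P_{r+n-2t}(y),\qquad\sigma_r^2:=\mathcal G_r(r,0)=\sum_{j=1}^rj^2P_{2j}(0).
\]
The following lemma identifies $\mathcal G_r$ as the bilaplacian Green's function of $\mathbb H$ with pole $(r,0)$.

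\begin{lemma}\label{lem:rw}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item If $f$ is finitely supported in $\mathbb H$, then $|f(r,y)|\le\sigma_r\|\Delta f\|$. Hence $G_\Lambda(x,x)\le\sigma_{x_1}^2$ for $x\in\Lambda\subset\mathbb H$.
\item If $T=\Z^{d-1}$, there are finitely supported functions $0\le f_R\uparrow\mathcal G_r$ with $\|\Delta f_R\|\to\sigma_r$.
\item If $T=\Z^{d-1}$, then $\sigma_r^2=r^2/(4\pi)+O(r)$ for $d=2$ and $\sigma_r^2\le Cr$ for $d\ge3$. In the periodic case $\sigma_r^2\le Cr^2$ for $r\le L$, and $\sigma_r$ converges to its value for $T=\Z^{d-1}$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the Fourier transform in $y$. For $k\in(-\pi,\pi]^{d-1}$ let $\lambda=\lambda(k)\in(0,1]$ solve $\lambda+\lambda^{-1}=2+4\sum_i\sin^2(k_i/2)$. The function $\lambda^n\e^{\mathrm ik\cdot y}$ is harmonic, and bounded for $n\ge0$, so $\hat P_j=\lambda^j$.

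Let $Sf(n):=f(n-1)$. At frequency $k$ the operator $-\Delta$ acts as $\lambda^{-1}(1-\lambda S)(1-\lambda S)^*$. Since $1-\lambda S$ is normal on $\ell^2(\Z)$, the transform of $\Delta f$ has the same norm as $v:=\lambda^{-1}(1-\lambda S)^2\hat f$. If $f$ is supported in $\mathbb H$, inverting this relation gives
\[
\hat f(r)=\sum_{j=1}^rj\lambda^j\,v(r+1-j).
\]
The Cauchy--Schwarz inequality in $(j,k)$, together with \eqref{eq:var}, proves (a).

For $f=\mathcal G_r$ and $k\ne0$ we have $\hat f\in\ell^2(\Z)$. In this case $v(r+1-j)=j\lambda^j$ for $1\le j\le r$, and $v=0$ elsewhere. So $\|\Delta\mathcal G_r\|=\sigma_r$, and by Plancherel's theorem all second differences of $\mathcal G_r$ are square summable. By Hardy's inequality in $n$, so are $|\nabla\mathcal G_r|/(1+|n|)$ and $\mathcal G_r/(1+|n|)^2$. The product rule now shows that $f_R(x):=(1-\vartheta(|x|/R))\,\mathcal G_r(x)$ satisfies $\|\Delta(f_R-\mathcal G_r)\|\to0$. This is (b).

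Finally $\lambda\le\e^{-c|k|}$, so $P_{2j}(0)\le C(1/j+1/L)^{d-1}$, with $L=\infty$ allowed. For $d=2$ we have $-\log\lambda=|k|+O(|k|^3)$, which gives $P_{2j}(0)=1/(2\pi j)+O(j^{-3})$ when $T=\Z$. Summing over $j$ gives the bounds in (c). The last claim is the convergence of Riemann sums.
\end{proof}

We also need a modulus of continuity. Let $f$ be finitely supported in $\mathbb H$, and let $x_1,y_1\le R$ for an integer $R\ge1$. Then
\begin{equation}\label{eq:holder}
|f(x)-f(y)|^2\le CR^{3-d}|x-y|\,\|\Delta f\|^2
\end{equation}
on $\Z^2$, on $\Z^3$, and on $\Z\times\Z/L\Z$ with $L\ge R$. Indeed, $f(x)=f(x)-2f(x-Re_1)+f(x-2Re_1)$, and likewise at $y$. Fourier inversion in all variables therefore bounds the left side by $C\|\Delta f\|^2$ times
\[
\int\min(1,|k|^2|x-y|^2)\min(R^4,|k|^{-4})\,\mathrm dk\le CR^{3-d}|x-y|,
\]
with a normalised sum in place of the integral in the periodic direction.

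Let $d=2$. By \eqref{eq:var}, \eqref{eq:holder} and Lemma~\ref{lem:pressure}(a), the increments of $\cv$ are sub-Gaussian with variance proxy $CR|x-y|$. Dudley's chaining bound then gives, for every square $Q\subset\{x_1\le R\}$ of side at most $\ell$,
\begin{equation}\label{eq:osc}
\prob^+_\Lambda\big(\osc_Q\cv\ge t\sqrt{R\ell}\,\big)\le C\e^{-ct^2}.
\end{equation}
Suppose that $Q\subset\Lambda_N$ has diameter at most $R$ and lies within distance $R$ of the boundary. Enlarging $Q$ to a square which meets the boundary, we get
\begin{equation}\label{eq:sup}
\prob_N^+\big(\max\nolimits_Q|\cv|\ge tR\big)\le C\e^{-ct^2}.
\end{equation}

\subsection{The boundary layer}
Consider the cylinder $\mathcal C_L:=\{1,\dots,L-1\}\times(\Z/L\Z)^{d-1}$. By symmetry, the mean under $\prob^+_{\mathcal C_L}$ is a function $h_L(x_1)$. Write $f''(n):=f(n+1)-2f(n)+f(n-1)$. The pressure is then $q_L(x_1)$, where $q_L:=h_L''''$ on $\{1,\dots,L-1\}$.

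\begin{lemma}\label{lem:layer}
Along a subsequence, $h_L$ converges pointwise to a function $h$ which vanishes for $n\le0$. We have $h(1)>0$, $q:=h''''\ge0$ on $\{n\ge1\}$, and
\begin{equation}\label{eq:hpp}
h''(t)=\sum_{n\ge1}(n-t)_+\,q(n),\qquad t\ge0 .
\end{equation}
If $d\ge3$, then $q(n)\le C\e^{-cn}$.
\end{lemma}

\begin{proof}
Put $y_n:=(n(L-n)/L)_+$ and $g(n):=y_n^{5/4}$. Then $|g''(n)|\le C(1+y_n)^{-3/4}$ for $0\le n\le L$, so $\|g''\|\le C$. By Lemma~\ref{lem:rw} the variance at level $n$ is at most $Cy_n^2$. Hence \eqref{eq:site} gives $\sum_n(h_L-g)_+q_L\le C$, and
\[
\|h_L''\|^2=\sum_nh_Lq_L\le C+\sum_ng\,q_L=C+\la g'',h_L''\ra .
\]
So $\|h_L''\|\le C$. Since $h_L(n)=0$ for $n\le0$, a subsequence converges pointwise, and the limit has $h''\in\ell^2$. The sequence $(h''(t))_{t\ge0}$ is convex and tends to zero, so summing twice gives \eqref{eq:hpp}.

Lemma~\ref{lem:pressure}(c), with $f$ the indicator of a site, gives $q(1)\ge c\e^{-Ch(1)^2}$. Thus $h(1)=h''(0)\ge q(1)>0$. By \eqref{eq:hpp} the function $h$ is convex, so $h(n)\ge nh(1)$. For $d\ge3$, use \eqref{eq:site} with $g=h(n)/2$, let $L\to\infty$ and recall that $\sigma_n^2\le Cn$.
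\end{proof}

We fix this subsequence and write $A_n:=h(n)-h(n-1)$ for the slope. By \eqref{eq:hpp}, $h''$ is non-negative and non-increasing on $\{t\ge0\}$. Hence $A_n$ and $h(n)/n$ are non-decreasing, and for $n\ge0$
\begin{equation}\label{eq:hbasic}
nh(1)\le h(n)\le nA_n,\qquad(n+1)h''(n)\le A_{n+1},\qquad nA_n-h(n)=\sum_{t=1}^{n-1}t\,h''(t).
\end{equation}
For $d\ge3$ the slope converges exponentially fast to
\begin{equation}\label{eq:theta}
\theta_d:=\sum_{n\ge1}\frac{n(n+1)}2\,q(n)\in(0,\infty).
\end{equation}
For $d=2$ it diverges, at the rate given by the next lemma. We postpone its proof to Section~\ref{sec:finer}.

\begin{lemma}\label{lem:finer}
Let $d=2$. As $n\to\infty$ we have $A_n=a_n+o(1)$, $h(n)/n=a_n+o(1)$ and $n\,h''(n)=O((\log n)^{-1/2})$.
\end{lemma}

\section{An energy estimate in the box}\label{sec:energy}
In Sections~\ref{sec:energy}--\ref{sec:high}, $\mu$ and $p$ refer to $\Lambda_N$. For lattice points, $r_F(x)$ stands for $x_i$ or $N-x_i$. We put
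\[
r(x):=\max\{1,\dist(x,\Z^d\setminus\Lambda_N)\},\qquad\rho_N:=N\rho(\cdot/N),\qquad\delta_N:=N\delta(\cdot/N),\qquad\bar\rho:=1+\rho_N .
\]
By Lemma~\ref{lem:rw}, $G_{\Lambda_N}(x,x)$ is at most $Cr(x)^2$ for $d=2$, and at most $Cr(x)$ for $d\ge3$.

\subsection{Weighted norms}
Let $z$ be supported in $\Lambda_N$. The $\ell^2$ norm of its discrete Hessian equals $\|\Delta z\|$. Hardy's inequality along coordinate lines therefore gives
\begin{equation}\label{eq:hardy}
\|z/r^2\|+\big\||\nabla z|/r\big\|\le C\|\Delta z\| .
\end{equation}
Call a function $\chi$ \emph{$M$-regular} if $|\chi|+r|\nabla\chi|+r^2|\Delta\chi|\le M$ within distance $1$ of $\Lambda_N$. By \eqref{eq:hardy} and the product rule
\begin{equation}\label{eq:product}
\Delta(\chi z)(x)=\chi(x)\Delta z(x)+\sum_{y\sim x}(\chi(y)-\chi(x))(z(y)-z(x))+z(x)\Delta\chi(x),
\end{equation}
such a function satisfies $\|\Delta(\chi z)\|\le CM\|\Delta z\|$. We use the two weights and norms
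\[
\omega_1:=\bar\rho^{\,\beta},\qquad\omega_2:=(1+\delta_N)^{2\beta},\qquad[w]_i:=\|\Delta(\omega_iw)\| .
\]

\begin{lemma}\label{lem:weights}
Let $\beta\in(0,1/8)$ be small enough. For $i=1,2$ and $w$ supported in $\Lambda_N$,
\begin{equation}\label{eq:coercive}
\la\omega_i^2w,\Delta^2w\ra\ge\tfrac12[w]_i^2,\qquad\|\omega_i\Delta w\|\le2[w]_i .
\end{equation}
If $\chi$ is $M$-regular and $S$ contains the $1$-neighbourhood of $\Lambda_N\cap\supp\chi$, then for every $f$
\begin{equation}\label{eq:bounded}
|\la\chi\omega_i^2w,\Delta^2f\ra|\le CM\,[w]_i\,\|\one_S\,\omega_i\Delta f\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\omega_i^{\pm1}$. By \eqref{eq:geom} and the Lipschitz continuity of $\rho$ and $\delta$, we have $r|\nabla\omega|+r^2|\Delta\omega|\le C\beta\omega$, with $C$ independent of $\beta$. For small $\beta$, \eqref{eq:hardy} and \eqref{eq:product} therefore give
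\[
\|\omega^{-1}\Delta(\omega z)-\Delta z\|\le\tfrac15\|\Delta z\|
\]
for every $z$ supported in $\Lambda_N$. Now take $z=\omega_iw$ and write
\[
\la\chi\omega_i^2w,\Delta^2f\ra=\big\la\omega_i^{-1}\Delta(\omega_i\chi z),\,\omega_i\Delta f\big\ra,\qquad\omega_i\Delta w=\omega_i\Delta(\omega_i^{-1}z).
\]
All three bounds follow.
\end{proof}

The same proof works in the continuum. We fix $\beta$ so small that, in addition,
\begin{equation}\label{eq:cont}
\|\rho^{\mp\beta}\Delta(\rho^{\pm\beta}z)-\Delta z\|_{L^2}\le\tfrac15\|\Delta z\|_{L^2},\qquad z\in H_0^2(D).
\end{equation}

\begin{proof}[Proof of uniqueness in Lemma~\ref{lem:shape}]
Let $u,u'$ be two solutions. Put $w:=u-u'$ and $z:=\rho^\beta w\in H^2_0(D)$. For $0\le\zeta\in C_c^\infty(D)$, conditions (ii) and (iii) give
\[
\int\Delta w\,\Delta(\zeta w)=-\int\Delta u\,\Delta(\zeta u')-\int\Delta u'\,\Delta(\zeta u)\le0 .
\]
Take $\zeta=\vartheta(\delta/\kappa)\rho^{2\beta}$. By Hardy's inequality, $\vartheta(\delta/\kappa)z\to z$ in $H_0^2(D)$ as $\kappa\to0$. By \eqref{eq:cont} the left side therefore converges, and its limit is at least $\frac12\|\Delta z\|_{L^2}^2$. So $z=0$.
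\end{proof}

The next bound supplies the hypothesis of Lemma~\ref{lem:coupling}. It matters that no gradient of $v$ appears on its right side.

\begin{lemma}\label{lem:garding}
Let $\eta\in C_c^\infty(\R^d)$ satisfy $\eta\ge0$ and $|\nabla^j\eta|\le C\bar\rho^{\,-j}$ for $j\le2$. Let $U$ be the $2$-neighbourhood of $\Z^d\cap\supp\eta$. Then for every $v$
\[
\la\omega_1^2\eta^4v,\Delta^2v\ra\ge-C\sum_{U}\bar\rho^{\,2\beta-4}v^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $v=0$ outside $U$. Put $\chi:=\omega_1\eta^2$ and $\eps:=\bar\rho^{\,\beta-2}$. The values of $\eps$ at neighbouring sites are comparable, and $|\nabla\sqrt\chi|^2\le C\eps$. Together with the bounds on $\eta$ and $\rho$, this gives
\[
|\nabla\chi|^2\le C(\eps\chi+\eps^2),\qquad|\Delta\chi|\le C\eps,\qquad|\Delta(\eps\chi)|\le C\eps^2 .
\]
Let $v^*(x)$ be the maximum of $|v|$ over $x$ and its neighbours. By \eqref{eq:product},
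\[
|\Delta(\chi^2v)-\chi^2\Delta v|\le C\chi|\nabla\chi||\nabla v|+C(\eps\chi+\eps^2)v^* .
\]
Since $|\nabla v|+|\Delta v|\le Cv^*$, Young's inequality yields
\[
\la\Delta(\chi^2v),\Delta v\ra\ge\tfrac12\|\chi\Delta v\|^2-C\sum\eps\chi|\nabla v|^2-C\|\eps v\|^2 .
\]
Finally $|\nabla v|^2=\Delta(v^2)-2v\Delta v$, so that $\sum\eps\chi|\nabla v|^2\le C\|\eps v\|^2+2\|\eps v\|\,\|\chi\Delta v\|$. One more use of Young's inequality completes the proof.
\end{proof}

\subsection{Subtracting the boundary layer}
For $K\ge10$ and a face $F$, consider the conical cutoff
\[
\eta_F^K:=\vartheta\bigg(\frac{\rho_N}{K\sqrt{1+r_F^2}}\bigg)\prod_{F'\ne F}\one_{\{r_{F'}>0\}} .
\]
Since $\rho_N\le|r_F|+|r_{F'}|$, on its support we have $r_{F'}\ge(K-1)\sqrt{1+r_F^2}$ for all $F'\neq F$. So $\eta^K_F$ is smooth and is supported within distance $N$ of the box. The supports for different faces are disjoint, and $|\nabla^j\eta_F^K|\le C_{j,K}\,\bar\rho^{\,-j}$.

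Put $\xi_F:=\eta_F^{10}$ and $\eta_F:=\eta_F^K$. Here $K$ is a constant so large that $\xi_F=1$ on the $2$-neighbourhood $U_F$ of $\supp\eta_F$. On $\Lambda_N$ define
\[
b_N:=\sum_F\xi_F\big(h(r_F)-A_Nr_F\big),\qquad g_N:=A_N\delta_N+b_N .
\]
On $\Lambda_N\cap\supp\xi_F$ we have $\delta_N=r_F=r$. From \eqref{eq:geom} and \eqref{eq:hbasic} we therefore get
\begin{equation}\label{eq:g}
g_N=h(r_F)\ \text{ on }U_F,\qquad g_N\ge c\,h(r)\ \text{ on }\Lambda_N,\qquad|\Delta g_N|\le CA_N/r .
\end{equation}

\begin{lemma}\label{lem:energy}
For every $d\ge2$ we have $[\mu-g_N]_1^2\le CA_N^2N^{d-2+2\beta}$.
\end{lemma}

\begin{proof}
Put $w:=\mu-g_N$, $\eta_0:=1-\sum_F\eta_F^4$ and $B^2:=N^{d-2+2\beta}$. The sum of $\bar\rho^{\,2\beta-2}$ over the sites within distance $2N$ of the box is at most $CB^2$. By \eqref{eq:coercive},
\begin{equation}\label{eq:split}
\tfrac12[w]_1^2\le\sum_F\la\omega_1^2\eta_F^4w,\Delta^2w\ra+\la\omega_1^2\eta_0w,p\ra-\la\omega_1^2\eta_0w,\Delta^2g_N\ra .
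\end{equation}

\emph{The faces.} A site of $U_F$ belongs to $\Lambda_N$ exactly when $r_F\ge1$. For large $L$ we can thus identify $U_F$ with a part of $\Z\times(\Z/L\Z)^{d-1}$, with $r_F$ as first coordinate, so that $\Lambda_N$ and $\mathcal C_L$ agree on it. Both variances are at most $C\bar\rho^{\,2}$ on $U_F$. Lemmas~\ref{lem:coupling} and~\ref{lem:garding} give
\[
\big\la\omega_1^2\eta_F^4(\mu-h_L(r_F)),\,\Delta^2(\mu-h_L(r_F))\big\ra\le C\sum_{U_F}\bar\rho^{\,2\beta-2}\le CB^2 .
\]
Let $L\to\infty$ and use \eqref{eq:g}. This shows that the first term of \eqref{eq:split} is at most $CB^2$.

\emph{The pressure away from the faces.} On $\Lambda_N\cap\supp\eta_0$ we have $r\asymp\bar\rho$. For $d\ge3$, \eqref{eq:site} and \eqref{eq:g} give $w_+p\le C\e^{-cr}\le C\bar\rho^{\,-2}$ there. So the second term is at most $CB^2$.

For $d=2$, split $\Lambda_N\cap\supp\eta_0$ into the sets $Q_j$ on which $2^j\le\bar\rho<2^{j+1}$. Each $Q_j$ lies within distance $C2^j$ of the four corners. Since $h(n)/n\to\infty$, \eqref{eq:g} and \eqref{eq:sup} show that $\prob_N^+(\cv\ge-g_N\text{ on }Q_j)\ge1/2$ for all $j\ge j_0$, with $j_0$ independent of $N$. Hence $\sum_{Q_j}w_+p\le\log2$ by \eqref{eq:comp}. The sets $Q_j$ with $j<j_0$ contain boundedly many sites, and $w_+p\le C$ at each of them by \eqref{eq:site}. So the second term is at most $C\sum_{2^j\le CN}2^{2\beta j}\le CB^2$.

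\emph{The last term.} The function $\eta_0$ is $C$-regular. By \eqref{eq:g}, $|\Delta g_N|\le CA_N/\bar\rho$ within distance $1$ of $\Lambda_N\cap\supp\eta_0$. So \eqref{eq:bounded} bounds the last term by $CA_NB[w]_1$.

We have shown that $[w]_1^2\le CB^2+CA_NB[w]_1$. Since $A_N\ge h(1)>0$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}
In this section $d=2$. We first construct the limit shape. The following lemma completes the proof of Lemma~\ref{lem:shape} in the plane.

\begin{lemma}\label{lem:u}
There is a biharmonic function $u$ on $D$ with $\rho^\beta(u-\delta)\in H_0^2(D)$. It satisfies $u\ge c\delta$ and $|\nabla^ju|\le C_j\rho^{1-j}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We have $\rho^\beta\Delta\delta\in L^2(D)$. By \eqref{eq:cont} and the Lax--Milgram theorem there is $z\in H_0^2(D)$ such that $u:=\delta+\rho^{-\beta}z$ satisfies $\int\Delta u\,\Delta(\rho^\beta z')=0$ for all $z'\in H_0^2(D)$. So $u$ is biharmonic.

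The Hardy and Sobolev inequalities give $|z|\le C\delta$. Hence $u$ is continuous on $\overline D$, vanishes on $\partial D$, and satisfies $|u|\le C\rho^{1-\beta}$. Along an open side $F$, the biharmonic function $u-r_F$ has zero Dirichlet data. We apply the standard interior and flat-boundary estimates \cite{ADN} on discs and half-discs of radius $c\rho$. They show that $u$ is smooth up to the open sides and that
\begin{equation}\label{eq:crude}
|\nabla^ju|\le C_j\rho^{1-\beta-j}.
\end{equation}

We use a Phragm\'en--Lindel\"of principle: a subharmonic function on $D$ which is at most $0$ on the open sides, and is $o(\rho^{-3/2})$ at the corners, is at most $0$ in $D$. To see this, take polar coordinates $(s,\alpha)$ at each corner, with $\alpha\in[-\pi/4,\pi/4]$ measured from the diagonal. The function $s^{-3/2}\cos(3\alpha/2)$ is harmonic and at least $cs^{-3/2}$. Subtract a small multiple of the sum of these four functions and apply the maximum principle.

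Now consider Miranda's function $P:=|\nabla u|^2-u\Delta u$. Since $u$ is biharmonic,
\[
\Delta P=2|\nabla^2u|^2-(\Delta u)^2=(u_{11}-u_{22})^2+4u_{12}^2\ge0 .
\]
Moreover $P=1$ on the open sides, and $P=O(\rho^{-2\beta})$. Hence $P\le1$ in $D$. On the side $\{x_1=0\}$ we have $u=u_2=u_{22}=0$ and $u_1=1$, so that
\[
0\ge\partial_1P=2u_{11}-\Delta u=\Delta u .
\]
The other sides are the same. The function $\Delta u$ is harmonic and $O(\rho^{-1-\beta})$, so $\Delta u\le0$ in $D$. Thus $u$ is superharmonic and non-negative, and $|\nabla u|^2\le P\le1$. In particular $u\le C\rho$. Repeating the regularity estimates now removes $\beta$ from \eqref{eq:crude}.

By Taylor's formula there is $c_1>0$ such that $u\ge r_F/2$ wherever $r_F\le c_1\rho$. Any other point $x$ can be joined to a disc on which $u\ge c\rho(x)$ by a chain of boundedly many discs in $D$, all of radius comparable to $\rho(x)$. The mean value inequality along the chain gives $u(x)\ge c\rho(x)$. Hence $u\ge c\delta$.
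\end{proof}

Next we find the mean up to an error smaller than the fluctuations. The weight $\omega_2$ gives little weight to a thin strip along the boundary, so Lemma~\ref{lem:energy} suffices there. Outside the strip we can use \eqref{eq:comp}.

\begin{lemma}\label{lem:mean}
We have $\max_{x\in\Lambda_N}|\mu(x)-Na_Nu(x/N)|=o(N)$.
\end{lemma}

\begin{proof}
On $\Lambda_N$ put $u_N:=Nu(\cdot/N)$, $g:=A_Nu_N+b_N$ and $w:=\mu-g$. Extended by zero, $u-\delta$ is $C^1$ across the open sides, and its derivatives of order $j\le2$ are $O(\rho^{1-j})$. Hence $|\Delta(\omega_1(u_N-\delta_N))|\le C\bar\rho^{\,\beta-1}$. Together with Lemma~\ref{lem:energy}, this gives
\begin{equation}\label{eq:apriori}
[w]_1\le CA_NN^\beta .
\end{equation}

Let $\kappa:=A_N^{-2/\beta}$, $\zeta:=\vartheta(\delta_N/(\kappa N))$ and $S:=\{\delta_N\ge\kappa N/2\}$. Note that $1/\kappa$ grows like a power of $\log\log N$. By Lemma~\ref{lem:finer} and \eqref{eq:hbasic}, for $\kappa N/4\le n\le N$ the three quantities $nh''(n)$, $A_N-A_n$ and $A_n-h(n)/n$ are $O((\log N)^{-1/3})$. Therefore
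\begin{equation}\label{eq:b}
|b_N|/r+r|\Delta b_N|\le C(\log N)^{-1/3}\quad\text{on }S .
\end{equation}
In particular $g\ge cA_Nr$ on $S$ for large $N$, by Lemma~\ref{lem:u}. By \eqref{eq:coercive},
\[
\tfrac12[w]_2^2\le\la(1-\zeta)\omega_2^2w,\Delta^2w\ra+\la\zeta\omega_2^2w,p\ra-\la\zeta\omega_2^2w,\Delta^2b_N\ra-A_N\la\zeta\omega_2^2w,\Delta^2u_N\ra=:I_1+I_2+I_3+I_4 .
\]

The function $(1-\zeta)\omega_2^2/\omega_1^2$ is $C(\kappa N)^{2\beta}$-regular. So Lemma~\ref{lem:weights} with $i=1$ and \eqref{eq:apriori} give
\[
|I_1|\le C(\kappa N)^{2\beta}[w]_1^2\le CA_N^{-2}N^{4\beta}.
\]

For each dyadic $R\ge c\kappa N$, the set $\{R\le r<2R\}$ is covered by $CN/R$ sets of diameter at most $R$. So \eqref{eq:sup} shows that $\cv\ge-g$ on $S$ with probability at least $1-C\kappa^{-1}\e^{-cA_N^2}$. By \eqref{eq:comp},
\[
I_2\le CN^{4\beta}\kappa^{-1}\e^{-cA_N^2}.
\]

Since $\zeta$ is $C$-regular, \eqref{eq:bounded} and \eqref{eq:b} give $|I_3|\le C\kappa^{-1}(\log N)^{-1/3}N^{2\beta}[w]_2$.

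Finally, $u$ is biharmonic with $|\nabla^5u|\le C\rho^{-4}$. By Taylor's formula, $|\Delta^2u_N|\le C(\kappa N)^{-4}$ on $S$. By \eqref{eq:hardy}, $\|\omega_2w\|\le CN^2[w]_2$. Hence $|I_4|\le CA_N\kappa^{-4}N^{2\beta-1}[w]_2$.

Altogether $[w]_2^2\le o(N^{4\beta})+o(N^{2\beta})[w]_2$, so $[w]_2=o(N^{2\beta})$. Lemma~\ref{lem:rw}(a), applied to $\omega_2w$, gives $|w|\le Cr^{1-2\beta}[w]_2=o(N)$ uniformly. Also $b_N=o(N)$ uniformly: on $S$ this follows from \eqref{eq:b}, and off $S$ we have $|b_N|\le CA_N\kappa N$. Since $A_N=a_N+o(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\Phi_N:=\vr^N-\E_N^+[\vr^N]$. By Lemma~\ref{lem:mean} and the Lipschitz continuity of $u$, the first claim reduces to $\Phi_N\to\Psi$. By \eqref{eq:holder} and Lemma~\ref{lem:pressure}(a), the increment $\Phi_N(y)-\Phi_N(y')$ is sub-Gaussian with variance proxy $C|y-y'|$. Kolmogorov's criterion gives tightness in $C(\overline D)$. Let $\Phi$ be a subsequential limit.

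For $f\in C_c^\infty(D)$ put $f_N:=Nf(\cdot/N)$. Then $\|\Delta f_N\|\to\|\Delta f\|_{L^2}$. Jointly with $\Phi_N$, the variable $\la\Delta f_N,\Delta\cv\ra$ converges to $X_f:=\int\Phi\,\Delta^2f$. On $\supp f_N$ we have $\mu\ge ca_NN$. So \eqref{eq:comp} with $g=\mu/2$, together with \eqref{eq:sup}, gives $\la|f_N|,p\ra\to0$. By Lemma~\ref{lem:pressure}(d), $X_f$ is centred Gaussian with variance $\|\Delta f\|_{L^2}^2$. Since $X_f$ is linear in $f$, these variables are jointly Gaussian.

Fix $y\in D$ and let $x:=\lfloor Ny\rfloor$. By Lemma~\ref{lem:pressure}(a),
\[
\E_N^+\big[(\cv_x/N-\la\Delta f_N,\Delta\cv\ra)^2\big]\le N^{-2}G_{\Lambda_N}(x,x)-2f(x/N)+\|\Delta f_N\|^2 .
\]
It is known that $N^{-2}G_{\Lambda_N}(x,x)\to G_D(y,y)$ \cite[Corollary 1.4]{MS}. By Fatou's lemma,
\[
\E\big[(\Phi(y)-X_f)^2\big]\le G_D(y,y)-2f(y)+\|\Delta f\|_{L^2}^2=\|\Delta(G_D(y,\cdot)-f)\|_{L^2}^2 .
\]
Let $f\to G_D(y,\cdot)$ in $H_0^2(D)$. This shows that $\Phi$ is a centred Gaussian field with covariance $\int\Delta G_D(y,\cdot)\,\Delta G_D(y',\cdot)=G_D(y,y')$. So $\Phi$ has the law of $\Psi$.

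If $\psi_N\to\psi$ in $C(\overline D)$, then $\max(a_Nu+\psi_N)-a_N\max u\to\max_{\mathcal M}\psi$, because $a_N\to\infty$. Skorokhod's representation theorem therefore gives the limit law of $M_N$. Finally $\E_N^+[\max|\cv|]\le CN$ by \eqref{eq:sup}, and Lemma~\ref{lem:mean} gives the expected maximum.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}
In this section $d\ge3$ and $\theta_d$ is given by \eqref{eq:theta}. The proof also yields existence in Lemma~\ref{lem:shape}.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
On $N^{-1}\Z^d$ define
\[
U_N(y):=\frac{\mu(Ny)}{\theta_dN},\qquad z_N(y):=\Big(\frac1N+\rho(y)\Big)^\beta\,\frac{(\mu-g_N)(Ny)}{\theta_dN}.
\]
The function $z_N$ vanishes outside $D$. By Lemma~\ref{lem:energy}, its second difference quotients are bounded in $L^2(\R^d)$. By the discrete Rellich theorem, every subsequence has a further subsequence along which $z_N$ and its first difference quotients converge strongly in $L^2$, and its second difference quotients converge weakly. The limit $z$ lies in $H^2(\R^d)$ and vanishes outside $D$. Hence $z\in H_0^2(D)$.

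Since $A_n\to\theta_d$ exponentially fast, $b_N$ is uniformly bounded. On compact subsets of $D$ the rescaled difference quotients of $b_N(N\cdot)$ are bounded as well. So $g_N(N\cdot)/(\theta_dN)\to\delta$ uniformly, and its first two difference quotients converge locally uniformly in $D$. It follows that
\[
U_N\longrightarrow U:=\delta+\rho^{-\beta}z
\]
locally in $D$, in the same senses as for $z_N$. By \eqref{eq:hardy}, the $L^2$ norm of $(1/N+\rho)^{-\beta}z_N$ on $\{\delta\le\kappa\}$ is at most $C\kappa^{2-\beta}$. So $U_N\to U$ in $L^2(D)$.

For $d=3$, \eqref{eq:holder} shows that the $z_N$ are uniformly H\"older continuous with exponent $1/2$. In particular $(1/N+\rho)^{-\beta}|z_N|\le C\delta^{1/2-\beta}$. In this case the convergence is therefore uniform on $\overline D$.

The limit $U$ satisfies (i) of Lemma~\ref{lem:shape}. It satisfies (ii) because $\mu\ge0$ and $p\ge0$. To check (iii) it suffices to consider $0\le\zeta\in C_c^\infty(D)$. Put $\zeta_N:=\zeta(\cdot/N)$. We have $\la\zeta_N,p\ra=\la\Delta^2\zeta_N,\mu\ra\le CN^{d-3}$. Applying \eqref{eq:site} with $g=N^{3/4}$ gives
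\[
\la\Delta(\zeta_N\mu),\Delta\mu\ra=\la\zeta_N\mu,p\ra\le N^{3/4}\la\zeta_N,p\ra+CN^d\e^{-c\sqrt N}=o(N^{d-2}).
\]
Divide by $\theta_d^2N^{d-2}$ and expand the left side by \eqref{eq:product}. The term containing $\zeta_N(\Delta\mu)^2$ is lower semicontinuous under weak convergence. The other terms converge, since each pairs a weakly convergent factor with a strongly convergent one. Hence $\int\Delta U\,\Delta(\zeta U)\le0$. The reverse inequality follows from (ii), because $\zeta U\ge0$.

So $U$ is the unique function $u$ of Lemma~\ref{lem:shape}, and the whole sequence $U_N$ converges. Finally, Lemma~\ref{lem:pressure}(a) and $G_{\Lambda_N}(x,x)\le CN$ give $\E_N^+[\max|\cv|]\le C\sqrt{N\log N}$. All the statements of the theorem follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}\label{sec:tree}
On the tree, radial symmetry replaces the energy estimate. The variances $G_{V_n}(x,x)$ increase with $n$ by \eqref{eq:var}, so they are bounded by the variance of $\vr^\infty$.

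\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Call $r=n+1-|x|$ the level of $x$, and let $N_r$ be the number of vertices at level $r$. The functions $\mu$, $-\Delta\mu$ and $p$ are radial. We write them as $h_n(r)$, $k_n(r)$ and $q_n(r)$. If $f$ is radial, summing $\Delta f$ over a ball gives
\begin{equation}\label{eq:radial}
f(r)-f(r-1)=\sum_{j=r}^{n+1}\frac{N_j}{N_{r-1}}\,(-\Delta f)(j),\qquad r\le n+1 .
\end{equation}
The coefficients add up to
\[
\gamma_r:=\frac1{m-2}\Big(1-\frac2{m(m-1)^{n+1-r}}\Big)\in\Big[\frac1m,\frac1{m-2}\Big].
\]

\emph{Linear growth.} Apply \eqref{eq:radial} to $k_n$. Since $-\Delta k_n=q_n\ge0$ at levels $r\ge1$, the function $k_n$ is non-decreasing on $\{0,\dots,n+1\}$. So is its average $\bar k_n(r)$ over the vertices of level at least $r$. Applied to $h_n$, \eqref{eq:radial} reads
\[
h_n(r)-h_n(r-1)=\gamma_r\bar k_n(r).
\]
Hence $\bar k_n(0)=0$, and $h_n(r)\ge c\,r\,h_n(1)$ for $r\ge1$. Since $k_n(0)=-h_n(1)$, Lemma~\ref{lem:pressure}(c) gives
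\[
h_n(1)=\bar k_n(0)-k_n(0)\ge c\,\big(k_n(1)-k_n(0)\big)\ge c\,q_n(1)\ge c\,\e^{-Ch_n(1)^2}.
\]
So $h_n(1)\ge c$ and $h_n(r)\ge cr$. By \eqref{eq:site}, $q_n(r)\le C\e^{-cr^2}$. Put $k_n^*:=k_n(n+1)$. Using \eqref{eq:radial} for $k_n$ once more, we obtain
\begin{equation}\label{eq:kstar}
0\le k_n^*-k_n(r)\le C\e^{-cr^2},\qquad 0\le r\le n+1 .
\end{equation}
In particular $c\le\bar k_n(1)\le k_n^*\le k_n^*-k_n(0)\le C$, and so $h_n\le Cn$.

\emph{Convergence of the slope.} Let $o'$ be a neighbour of $o$, and let $V'$ be the ball of radius $n+1$ around $o'$. Let $\mathcal T$ be the component of $o$ after the edge $oo'$ is removed. On $\mathcal T$ the sets $V_n$ and $V'$ coincide, and so do their levels. Put $\zeta:=\one_{\mathcal T\cap V_n}$. For $v$ supported in $V'$,
\[
\la\zeta v,\Delta^2v\ra\ge\sum_{\mathcal T\setminus\{o\}}(\Delta v)^2-C\sum_{|y|\le2}v(y)^2 .
\]
Thus Lemma~\ref{lem:coupling} gives $\la\zeta w,\Delta^2w\ra\le C$ for the difference $w$ of the two means. Applying the last display to $w$, we find
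\[
(m-1)^{n+1-r}\big(k_n(r)-k_{n+1}(r)\big)^2\le Cn^2,\qquad0\le r\le n .
\]
So $k_n(r)$ converges for each fixed $r$. Taking $r=\lfloor n/2\rfloor$ and using \eqref{eq:kstar}, we see that $k_n^*$ converges exponentially fast to some $k^*>0$. Set $\theta:=k^*/(m-2)$.

By \eqref{eq:radial} and \eqref{eq:kstar},
\[
h_n(r)-h_n(r-1)=\gamma_rk_n^*-e_n(r),\qquad0\le e_n(r)\le C\e^{-cr^2},
\]
and $e_n(r)$ converges for each fixed $r$. Summing over $r$ gives $\mu(x)=\theta(n-|x|)+O(1)$ uniformly. It also shows that $\mu(o)-\theta n$ has a limit $c_0$, and that for fixed $x$
\[
\mu(x)-\mu(o)\longrightarrow-\theta\sum_{t=0}^{|x|-1}\Big(1-\frac2{m(m-1)^t}\Big).
\]

\emph{Fluctuations.} For fixed finitely supported $f$ we have $\la|f|,p\ra\to0$. By Lemma~\ref{lem:pressure}(d), the variables $\la\Delta f,\Delta\cv\ra$ converge jointly to centred Gaussians with variances $\|\Delta f\|^2$. For the functions $f=G_{V_R}(x,\cdot)$, $x\in V_R$, the limiting covariance is $G_{V_R}$, and Lemma~\ref{lem:pressure}(a) gives
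\[
\E^+_{V_n}\big[(\cv_x-\la\Delta f,\Delta\cv\ra)^2\big]\le G_{V_n}(x,x)-G_{V_R}(x,x).
\]
Letting $n\to\infty$ and then $R\to\infty$, we conclude that $\cv\to\vr^\infty$ in finite-dimensional distributions.

By Lemma~\ref{lem:pressure}(a), the probability that $\cv_x\ge\theta|x|/2$ for some $|x|\ge R$ is at most $\sum_{t\ge R}m^t\e^{-ct^2}$. The same bound holds for $\vr^\infty$. So both maxima in the theorem are attained in $V_R$ with probability tending to $1$ as $R\to\infty$, uniformly in $n$. This proves the convergence of the maximum.
\end{proof}

\section{Finer estimate on the boundary layer and proof of Lemma~\ref{lem:finer}}\label{sec:finer}
Here $d=2$, and we use only the results of Section~\ref{sec:pressure} which precede Lemma~\ref{lem:finer}. We show that, up to powers of the slope $A$, each dyadic scale increases the slope by $\e^{-2\pi A^2}$.

\begin{proof}[Proof of Lemma~\ref{lem:finer}]
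\emph{Step 1: lower bound on the slope.} Let $1\le s\le n/2$ and $r:=n-s$. Let $f_R$ be as in Lemma~\ref{lem:rw}(b). Apply Lemma~\ref{lem:pressure}(c) on $\mathcal C_L$ with $f=f_R(\cdot-se_1)$ and $x=(n,0)$. Let $L\to\infty$ and then $R\to\infty$. Each $P_j$ has total mass one, so by \eqref{eq:hpp} we obtain
\[
\sum_{t=0}^{r-1}(r-t)\,h''(s+t)=\sum_{j>s}\sum_{y\in\Z}\mathcal G_r(j-s,y)\,q(j)\ge\frac{\sigma_r}{\sqrt{2\pi}}\exp\Big(-\frac{h(n)^2}{2\sigma_r^2}\Big).
\]
The left side is at most $r(A_n-A_s)$. Using $h(n)\le nA_n$ and Lemma~\ref{lem:rw}(c), we get
\begin{equation}\label{eq:gain}
A_n-A_s\ge c\exp\big(-2\pi(1+Cs/n)A_n^2\big).
\end{equation}
Taking $n=2s$ shows that $A_n\to\infty$.

Suppose that $n$ is large and $A_n\le a_n$. Let $b:=\lceil a_n^2\rceil$. Sum \eqref{eq:gain} over the pairs $(b^{j-1},b^j)$ with $j\ge1$ and $b^j\le n$. This gives
\[
a_n\ge A_n\ge c\,\frac{\log n}{\log b}\,\e^{-2\pi A_n^2}.
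\]
Since $\log n=\e^{2\pi a_n^2}$, we find $A_n^2\ge a_n^2-C\log a_n$. In all cases, therefore,
\begin{equation}\label{eq:lower}
A_n\ge a_n-o(1).
\end{equation}

\emph{Step 2: upper bound on the pressure.} We claim that there is $\alpha_0$ with the following property. If $\alpha_0\le\alpha\le s^{1/7}$ and $h(s)\ge\alpha s$, then
\begin{equation}\label{eq:claim}
t\,h''(t)\le C\alpha^{13}\e^{-2\pi\alpha^2}\qquad\text{for all }t\ge s .
\end{equation}

Note that $h(j)\ge\alpha j$ for all $j\ge s$. Let $R\ge s$ be an integer and put $\ell:=\lfloor R/\alpha^6\rfloor$. Let $Q$ be a square of $\ell\times\ell$ sites with first coordinates $j,\dots,j+\ell-1$, where $R\le j\le2R$. Fix $x\in Q$ with $x_1=j$. If $\vr<R/\alpha$ somewhere in $Q$, then
\[
\osc_Q\cv\ge R/\alpha\qquad\text{or}\qquad\cv_x\le-\min\nolimits_Qh_L+2R/\alpha .
\]
By \eqref{eq:osc} and Lemmas~\ref{lem:pressure}(a) and~\ref{lem:rw}, the upper limit as $L\to\infty$ of the probability of this event is at most
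\[
C\e^{-c\alpha^4}+\exp\Big(-\frac{(\alpha-2/\alpha)^2j^2}{2\sigma_j^2}\Big)\le C\e^{-2\pi\alpha^2}.
\]
Here we used $\alpha^2\le j$. For $\alpha_0$ large the bound is less than $1/2$. Lemma~\ref{lem:pressure}(b) with $f=(R/\alpha)\one_Q$ then gives
\[
\frac{R\ell}\alpha\sum_{i=j}^{j+\ell-1}q(i)\le C\e^{-2\pi\alpha^2}.
\]
Summing over at most $CR/\ell$ values of $j$, we get $\sum_{R\le i<2R}q(i)\le C\alpha^{13}R^{-2}\e^{-2\pi\alpha^2}$. By \eqref{eq:hpp}, $h''(t)\le\sum_{i\ge t}i\,q(i)$. Summing over $R=2^kt$, $k\ge0$, proves \eqref{eq:claim}.

\emph{Step 3: conclusion.} Since $h(n)/n\to\infty$, \eqref{eq:claim} shows that $t\,h''(t)\to0$. Hence $A_n=o(\log n)$, and by \eqref{eq:hbasic}
\begin{equation}\label{eq:close}
h(n)/n=A_n+o(1).
\end{equation}
By \eqref{eq:lower} and \eqref{eq:close}, for large $n$ we may apply \eqref{eq:claim} with $s=n$ and $\alpha=0.9\,a_n$. This gives $n\,h''(n)\le Ca_n^{13}(\log n)^{-0.81}$, which implies the last assertion of the lemma.

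It remains to bound $A_n$ from above. Fix $\eps>0$ and put $\alpha:=a_n+\eps$. If $h(n)<\alpha n$, then $A_n\le\alpha+o(1)$ by \eqref{eq:close}. Otherwise let $s\le n$ be the smallest positive integer with $h(s)\ge\alpha s$. Then $\alpha\le A_s\le C\log(2s)$, so $s\ge\alpha^7$ for large $n$. By \eqref{eq:close} and the minimality of $s$,
\[
A_s=A_{s-1}+h''(s-1)\le\alpha+o(1).
\]
Finally, \eqref{eq:claim} gives
\[
A_n-A_s=\sum_{t=s}^{n-1}h''(t)\le C\alpha^{13}\e^{-2\pi\alpha^2}\log n\le C\alpha^{13}\e^{-4\pi\eps a_n}\longrightarrow0 .
\]
So $A_n\le a_n+\eps+o(1)$ in both cases. Since $\eps$ is arbitrary, \eqref{eq:lower} and \eqref{eq:close} complete the proof.
\end{proof}

\end{document}
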